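\documentstyle[prl,aps]{revtex}

\begin{document}
\draft
\title{Mobility in a one-dimensional disorder potential with memory friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical particle is driven by a force $F$ through a quenched one-dimensional potential. The surrounding bath has temperature $T$ and exerts a friction whose memory decays like $t^{-\alpha}$, $0<\alpha<1$. The mobility, measured relative to the free motion, is determined exactly for a wide class of disorder. It is self-averaging and equals $\max\{0,1-F_c(T/\alpha)/F\}$, where $F_c(T)$ is the localization threshold of the particle without memory. Disorder thus acts as a dry friction, whose strength is the known threshold taken at the higher temperature $T/\alpha$. The growth exponent of the displacement is also obtained, on both sides of the transition and including Ohmic baths. For Sinai's model the threshold is multiplied by $\alpha$. The derivation is rigorous and needs no assumption on the strength of disorder.
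\end{abstract}

\section{Introduction}

A driven particle in a random potential is the simplest model of pinning and creep \cite{BG}. For overdamped motion in white noise, Scheidl \cite{Sch} and Le Doussal and Vinokur \cite{LDV} expressed its mobility through a generating function of the disorder, and found that it can vanish below a threshold force. Later work treated the diffusion constant \cite{GB}, passage times \cite{DH}, the regularity of the velocity in the force \cite{FS}, and the mean-field limit \cite{Hor}. The anomalous drift below threshold is known for uncorrelated forces \cite{KKS,KT}. All these works assume a bath without memory. The closed formula of Refs.~\cite{Sch,LDV} depends on this assumption, since it comes from integrating a Fokker-Planck equation in one variable.

Polymer solutions and other viscoelastic media have long memory. The closest work on such baths is by Goychuk \cite{Goy18}, extended to inertia in Ref.~\cite{GP}. It is numerical, and concerns the undriven particle in stationary Gaussian potentials. There disorder was found to leave no trace at long times, as observed earlier for periodic potentials \cite{Goy09}. Potentials with a localization threshold, such as Sinai's \cite{Sinai}, are not stationary. To our knowledge their mobility in a bath with long memory has not been determined.

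This article has two aims. (i) The mobility is obtained in closed form for baths with power-law memory, in terms of the generating function of Ref.~\cite{Sch}. Disorder turns out to remain relevant precisely when it produces a threshold at temperature $T/\alpha$. (ii) The exponent of the displacement is obtained in the localized phase as well, which the stationary method of Ref.~\cite{Sch} does not reach.

We do not treat inertia or the approach to the long-time limit. For Ohmic baths with memory we obtain the exponent, but not the value of a nonzero mobility.

Section~\ref{s2} states the model and the result, and Sec.~\ref{s3} contains the proof. Limiting cases (Sec.~\ref{s4}) and examples (Sec.~\ref{s5}) follow.

\section{Basic description}
\label{s2}

The particle starts at $x(0)=0$ and obeys
\begin{equation}\label{gle}
\dot x(t)+\int_0^t ds\,K(t-s)\,\dot x(s)=F-U'(x(t))+\eta(t),
\end{equation}
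to be read in time-integrated form. The noise is Gaussian with zero mean and
\begin{equation}
\langle\eta(t)\eta(t')\rangle=2T\delta(t-t')+TK(|t-t'|).
\end{equation}
Angular brackets denote the thermal average, and a bar the disorder average. The model of Ref.~\cite{Sch} is $K=0$. That of Ref.~\cite{Goy18} is $K\propto t^{-\alpha}$.

The kernel may be any superposition of relaxation modes,
\begin{equation}
K(t)=\int_{(0,\infty)}\nu(d\lambda)\,e^{-\lambda t},\qquad \nu\ge0,\qquad \int\frac{\nu(d\lambda)}{1+\lambda}<\infty ,
\end{equation}
for which the friction $\gamma(t):=1+\int_0^tK$ varies regularly:
\begin{equation}
\lim_{t\to\infty}\gamma(ct)/\gamma(t)=c^{1-\alpha}\quad(c>0),\qquad 0<\alpha\le1 .
\end{equation}
Ohmic baths, with integrable $K$, have $\alpha=1$.

Without disorder $\langle x(t)\rangle=FR(t)$, where $r=\dot R$ solves
\begin{equation}\label{res}
r(t)+\int_0^t ds\,K(t-s)\,r(s)=1 .
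\end{equation}
The Laplace transform of $r$ is the reciprocal of the complete Bernstein function $p+\int\nu(d\lambda)\,p/(p+\lambda)$. Hence $r$ is completely monotone \cite{SSV}, and $R$ is increasing and concave. Equation (\ref{res}) then gives $r\le1/\gamma$. By Karamata's theorem \cite{BGT},
\begin{equation}\label{R}
R(t)\sim\frac{t}{\Gamma(1+\alpha)\Gamma(2-\alpha)\,\gamma(t)}=t^{\alpha+o(1)} .
\end{equation}
We define the mobility by
\begin{equation}
\mu_T(F):=\lim_{t\to\infty}\frac{\langle x(t)\rangle}{FR(t)} ,
\end{equation}
which for $K=0$ is velocity divided by force.

Disorder enters through the generating function
\begin{equation}
g_\theta(y):=\overline{\exp\{[U(y)-U(0)]/\theta\}}
\end{equation}
at a variable temperature $\theta$. For $K=0$ one has \cite{Sch,LDV}
\begin{equation}\label{old}
1/\mu_T(F)=\frac FT\int_0^\infty dy\,e^{-Fy/T}g_T(y).
\end{equation}
This integral converges above, and diverges below, the force $F_c(T)$ defined by
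\begin{equation}\label{Fc}
F_c(\theta):=\theta\lim_{y\to\infty}y^{-1}\ln g_\theta(y).
\end{equation}

We make three assumptions on the disorder.

(D1) $U$ has stationary increments, and $U(x)/x\to0$ almost surely as $x\to\pm\infty$. The oscillation of $U$ on a unit interval has all exponential moments. The force $U'$ is locally Lipschitz; rough potentials are covered in Sec.~\ref{s3}\,F.

(D2) The limit (\ref{Fc}) exists and is finite for all $\theta>0$.

(D3) Either $U$ is Gaussian and the covariance of its unit increments decays like some power of their distance, or the increments are strongly mixing at a rate faster than every power. This assumption can be dropped if $F_c\equiv0$.

The function $\Lambda(\beta):=\beta F_c(1/\beta)$ is convex and nonnegative, with $\Lambda(0)=0$. So $F_c$ is continuous, nonnegative and nonincreasing. Let
\[
T_c(F):=\inf\{\theta>0:F_c(\theta)<F\}
\]
be the localization temperature without memory, and write $[z]_+=\max\{z,0\}$.

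{\bf Result.} {\it Let $T>0$ and $F>0$. The following holds for almost every potential.

(i) If $\alpha<1$, then
\begin{equation}\label{main}
\mu_T(F)=\left[1-\frac{F_c(T/\alpha)}{F}\right]_+ .
\end{equation}
The ratio $x(t)/FR(t)$ tends to the same value for almost every realization of the noise.

(ii) If $\alpha\le1$ and $F>F_c(\infty)$, then for almost every realization of the noise
\begin{equation}\label{expo}
\lim_{t\to\infty}\frac{\ln(1+|x(t)|)}{\ln t}=\min\left\{\alpha,\frac{T}{T_c(F)}\right\},
\end{equation}
with $T/0=\infty$.}

Negative forces follow by reflecting $U$. In all our examples $F_c(\infty)=0$.

The following picture explains Eq.~(\ref{main}), but is not used in the proof. The slow modes of the bath take up part of the force and leave a remainder $G$ to the particle. Under the force $G$, the deepest trap within a distance $L$ has depth $T_c(G)\ln L$. It holds the particle for a time $L^{T_c(G)/T}$, whereas the bath needs a time $L^{1/\alpha}$ to yield over this distance. If the trap is slower, the particle waits, the modes relax, and $G$ rises. If the bath is slower, the particle advances and $G$ falls. Thus $G$ settles where $T_c(G)=T/\alpha$.

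\section{Derivation}
\label{s3}

We enclose the trajectory between two deterministic paths, adapted to the given potential. To show that the particle does not cross them, we compare it with particles confined to small boxes. These feel only the fast modes of the bath and obey detailed balance.

The idea of a no-passing rule is due to Middleton \cite{Mid}; for Volterra equations see Ref.~\cite{CF}. The representation of memory by auxiliary particles is standard \cite{Goy09}. The barrier estimates are of the Erd\H{o}s-R\'enyi and Iglehart type \cite{Igl}.

\subsection{Barriers of the tilted potential}

Put $V_G(x):=U(x)-Gx$. Let $\omega_L$ be the largest oscillation of $U$ on a unit interval within $[-L,L]$. The barrier ahead of the cell $[n,n+1]$ is
\[
b_n(G):=\sup\{V_G(x')-V_G(x):\ n\le x\le n+1,\ x'\ge x\}.
\]
Almost every potential has the following properties as $L\to\infty$.

(a) $\omega_L=o(\ln L)$ and $\sup_{|x|\le L}|U(x)-U(0)|=o(L)$.

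(b) If $G>F_c(\theta)$, then $\sum_{|n|\le L}e^{b_n(G)/\theta}=O(L)$.

(c) If $G<F_c(\theta)$ and $\chi>0$, then for all large $L$ the interval $[L,(1+\chi)L]$ contains a trap. By this we mean an interval $[p,q]$ with $1\le q-p\le C\ln L$ and $V_G(q)-V_G(p)\ge\theta\ln L$.

By monotonicity it suffices to prove these for countably many parameters. Property (a) follows from (D1) and the Borel-Cantelli lemma.

For (b), let $\Omega_n$ be the oscillation of $U$ on $[n,n+1]$. Then
\[
e^{b_0/\theta}\le\sum_{n\ge0}\exp\{[U(n)-U(0)-G(n-1)+\Omega_0+\Omega_n]/\theta\}.
\]
Choose $\theta'<\theta$ with $F_c(\theta')<G$. By H\"older's inequality the mean of the $n$th term is at most
\[
Cg_{\theta'}(n)^{\theta'/\theta}e^{-Gn/\theta}=\exp\{-n[G-F_c(\theta')+o(1)]/\theta\}.
\]
So $e^{b_0/\theta}$ has a finite mean, and the ergodic theorem gives (b).

For (c) with $G<0$, divide the interval into windows of length $\ell=C\ln L$. By (a) the average increment of $U$ per window is $o(\ell)$. Hence $V_G$ rises by at least $|G|\ell/2$ in some window, which suffices for large $C$.

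For (c) with $G\ge0$, choose $\beta<1/\theta$ such that $\Lambda(\beta)>\beta G$ and $\Lambda$ is differentiable at $\beta$. Put $\Lambda'=\Lambda'(\beta)$ and $J=\beta\Lambda'-\Lambda(\beta)\ge0$. Under the weight $e^{\beta[U(\ell)-U(0)]}$, the exponential Chebyshev inequality shows that $[U(\ell)-U(0)]/\ell\to\Lambda'$ in probability. Removing the weight gives, for small $\epsilon>0$ and large $\ell$,
\[
P:={\rm Prob}\{U(\ell)-U(0)\ge(\Lambda'-\epsilon)\ell\}\ge e^{-(J+2\beta\epsilon)\ell}.
\]
Take $\ell=\lfloor(1-2\epsilon)\ln L/(J+2\beta\epsilon)\rfloor$, so that $P\ge L^{-1+2\epsilon}$. On this event $V_G$ rises by at least $(\Lambda'-G-\epsilon)\ell$. Since $\Lambda'-G>J/\beta$ and $1/\beta>\theta$, this exceeds $\theta\ln L$ for small $\epsilon$.

Place $N\ge cL^{1-\epsilon}$ such windows in the interval, at integer positions a distance $\lceil L^\epsilon\rceil$ apart. The covariance of the events for two different windows is at most $L^{-c}P^2$, for some $c>0$. In the mixing case this is immediate. In the Gaussian case the increments have variance of order $\ell$ and correlation coefficient $|\varrho|\le L^{-c'}$. The normalized threshold $u>0$ has $u^2=O(\ln L)$. The normal comparison inequality \cite{LLR} then bounds the covariance by
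\[
C|\varrho|e^{-u^2/(1+|\varrho|)}\le C'|\varrho|(1+u)^2P^2 .
\]
By Chebyshev's inequality, the probability that no event occurs is at most $1/(NP)+L^{-c}$. This is summable along geometric sequences of $L$. Using it with $\chi/3$ in place of $\chi\le1$ proves (c).

From now on $U$ is fixed, and probabilities refer to the noise.

\subsection{Fast and slow modes}

We fix a large time $t$ and consider times $s\le t$. A probability is called negligible if it decays faster than every power of $t$. With a small $\delta>0$ put
\[
\Delta=t^\delta,\qquad\lambda_0=t^{-2\delta/\alpha}.
\]
Split $K=K_s+K_f$ into slow modes, $\lambda\le\lambda_0$, and fast modes. Accordingly $\eta$ is the sum of white noise and independent stationary noises $\xi_s$ and $\xi_f$. We have
\begin{equation}\label{kk}
k:=K_s(0)\le eK(1/\lambda_0)\le e\lambda_0\gamma(1/\lambda_0)=t^{-2\delta+o(1)},\qquad
\gamma_f:=1+\int_0^\infty K_f\le C/\lambda_0 .
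\end{equation}
The noise $\xi_s$ has variance $Tk$, and its increments over a time $u$ have variance at most $2Tku$. The Gaussian tail bound for suprema on unit time intervals gives, for fixed $m>0$,
\[
{\rm Prob}\Big\{\sup_{s\le t}|\xi_s|>m/2\Big\}\le Ct\,e^{-cm^2/k},
\]
which is negligible.

It suffices to treat finitely many modes. Round each rate up to a multiple of $\lambda_0/n$ and discard the rates above $n$. The resulting kernels are at most $K$, obey the bounds on $k$ and $\gamma_f$, and tend to $K$ pointwise and in $L^1(0,t)$. The integrated noises converge in law, uniformly on $[0,t]$. By Gronwall's inequality the solutions converge too, as long as they stay bounded, which Eq.~(\ref{crude}) guarantees. Our estimates are uniform for large $n$ and concern closed sets of paths, so they pass to the limit. The function $R$ always refers to the original kernel.

\subsection{Equilibrium in a box}

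Take an interval $I=[p,q]$ of length $|I|$, a force $G$, and a deterministic starting time $s_0$. The box particle $X$ obeys
\begin{equation}\label{box}
\dot X(s)+\int_{s_0}^s du\,K_f(s-u)\dot X(u)=-V_G'(X)+\eta-\xi_s ,
\end{equation}
with reflection at $p$ and $q$. It is driven by the same noise as $x$. Its initial position is drawn independently of the noise.

Write $K_f=\sum_ic_ie^{-\lambda_it}$ and $\xi_f=\sum_i\xi_i$, with independent Ornstein-Uhlenbeck noises $\xi_i$. Define
\[
u_i(s)=\int_{s_0}^s e^{-\lambda_i(s-u)}dX(u)-\xi_i(s)/c_i .
\]
Then $X$ and the auxiliary coordinates $X-u_i$ perform an overdamped gradient diffusion. Its energy is $V_G(X)+\sum_ic_iu_i^2/2$, and its mobilities are $1$ and $\lambda_i/c_i$.

The process is therefore reversible. Its Gibbs measure is the product of $\pi(dX)\propto e^{-V_G/T}dX$ on $I$ and centered Gaussians of variance $T/c_i$. The $u_i$ start with these Gaussian laws, so the process is stationary if $X(s_0)$ has law $\pi$. The Dirichlet form is
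\begin{equation}
{\cal E}(\psi)=T\Big\langle\Big(\partial_X\psi+\sum_i\partial_{u_i}\psi\Big)^2+\sum_i\frac{\lambda_i}{c_i}(\partial_{u_i}\psi)^2\Big\rangle_{\rm eq}.
\end{equation}
We need three consequences.

{\it Rare visits.} Let $A\subset I$ be a closed interval, and $A^+$ the set of points of $I$ within distance $1$ of it. In the stationary process,
\begin{equation}\label{visit}
{\rm Prob}\{X\mbox{ visits }A\mbox{ during a time }t\}\le e(1+Tt)\,\pi(A^+).
\end{equation}
Indeed, the hitting time $\tau_A$ satisfies \cite{FOT}
\[
\langle e^{-\tau_A/t}\rangle_{\rm eq}=\min\{t{\cal E}(\psi)+\langle\psi^2\rangle_{\rm eq}:\ \psi=1\mbox{ for }X\in A\}.
\]
Insert $\psi=[1-{\rm dist}(X,A)]_+$ and use Markov's inequality.

{\it Relaxation.} Let $B$ be the maximum of $V_G(x')-V_G(x)$ over $x\le x'$ in $I$. The inverse spectral gap is at most
\begin{equation}\label{tau}
\tau:=\lambda_0^{-1}+\gamma_f|I|^2e^{B/T}/T .
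\end{equation}
To see this, use $[\psi(x)-\psi(q)]^2\le|I|\int_x^q\psi'^2$. It shows that the variance of $\psi(X)$ under $\pi$ is at most $|I|^2e^{B/T}\int\psi'^2d\pi$. For the product measure it follows that
\[
{\rm Var}\,\psi\le|I|^2e^{B/T}\langle(\partial_X\psi)^2\rangle_{\rm eq}+\sum_i\frac T{c_i}\langle(\partial_{u_i}\psi)^2\rangle_{\rm eq}.
\]
The last sum is at most ${\cal E}/\lambda_0$. Since $\gamma_f=1+\sum_ic_i/\lambda_i$, the Cauchy-Schwarz inequality gives $T\langle(\partial_X\psi)^2\rangle_{\rm eq}\le\gamma_f{\cal E}$. This proves (\ref{tau}).

{\it Large displacements.} In the stationary process,
\begin{equation}\label{LZ}
{\rm Prob}\Big\{\sup_{0\le u\le t}|X(s_0+u)-X(s_0)|>\ell\Big\}\le4e^{-\ell^2/9Tt}.
\end{equation}
This follows from the Lyons-Zheng decomposition \cite{LZ,FOT}. It writes the increment as $[W_u-\hat W_t+\hat W_{t-u}]/2$, where $W$ and $\hat W$ are Brownian motions of variance $2T$ per unit time.

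\subsection{No-passing rule and lower bound}

For a path $w$ which is constant at negative times, the memory force is
\begin{equation}\label{M}
M_K[w](s):=\int_{-\infty}^sK(s-u)\,dw(u)=\int_0^\infty du\,|K'(u)|\,[w(s)-w(s-u)].
\end{equation}
We set $x=0$ at negative times. Let $Y$ be a nondecreasing reference path, constant at negative times and from $s_0$ on. Suppose that $k|I|+|\xi_s|<m$ on $[0,t]$. The rule has two versions.

(L) Let $x\ge Y$ up to time $s_0$, and $X(s_0)\le Y(s_0)$. Then $x\ge X$ as long as $M_K[Y]\le F-G-m$ and $X$ has not touched $p$.

(U) Let $x\le Y$ up to time $s_0$, and $X(s_0)\ge Y(s_0)$. Then $x\le X$ as long as $M_K[Y]\ge F-G+m$ and $X$ has not touched $q$.

To prove (L), continue $X$ to times $u<s_0$ as $Y(u)+X(s_0)-Y(s_0)$. Then $X\le x$ in the past. Let $s$ be the infimum of the times at which $x<X$. At this time $x=X$, and Eq.~(\ref{M}) gives
\[
M_K[x]\le M_K[X]\le M_K[Y]+\int_{s_0}^sK_f(s-u)\,dX(u)+k|I| .
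\]
Subtract Eq.~(\ref{box}) from Eq.~(\ref{gle}). The disorder forces cancel at contact, and so do the white and fast noises. The drift of $x-X$ is continuous in time, and at time $s$ it is at least
\[
F-G-M_K[Y]-k|I|-|\xi_s|>0 .
\]
Reflection at $q$ only increases $x-X$. Hence no crossing occurs. The proof of (U) is the same with the signs reversed.

Our boxes will have $|I|\le4\Delta$. By (\ref{kk}) the condition $k|I|+|\xi_s|<m$ then fails with negligible probability.

{\it A crude bound.} In this paragraph only, count all modes as fast, so that $k=\xi_s=0$ and the box may be long. Apply (U) with $Y=0$, $G=F+1$ and $I=[0,\ell]$. Start $X$ from $\pi$ conditioned on $[0,1]$. By (a) the conditioning increases probabilities by a factor of at most $\ell e^{(F+2)\ell/T}$. Equation (\ref{LZ}) and its mirror image give
\begin{equation}\label{crude}
{\rm Prob}\Big\{\sup_{s\le t}|x(s)|>\ell\Big\}\le e^{-\ell}\qquad(\ell\ge Ct).
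\end{equation}
In particular the solution exists for all times.

{\it No backward motion.} Apply (L) with $Y=0$, $G=F/2$ and a stationary $X$ in $[-\Delta,0]$. By (a) the unit interval at the left wall has weight at most $e^{-c\Delta}$. By (\ref{visit}), up to negligible probability,
\begin{equation}\label{back}
x(s)\ge-\Delta\qquad(s\le t).
\end{equation}

{\it Forward motion.} Let $\theta\ge T$, $F>G_1>F_c(\theta)$ and $0<b<T/\theta$. We claim that for small $\delta<b$, up to negligible probability,
\begin{equation}\label{low}
x(s)\ge\min\{(F-G_1)R(s-t_w),\,t^b\}-2\Delta\qquad(s\le t),
\end{equation}
with a deterministic delay $t_w=o(t)$. Here $R=0$ at negative times.

Choose $F_c(\theta)<G_0<G<G_1$ and put $m=G_1-G$. For $0\le j<j_1:=\lfloor t^b/\Delta\rfloor$ use the boxes
\[
I_j=[(j-3)\Delta,(j+1)\Delta]
\]
with force $G$. Let $B_j$ and $\tau_j$ be their barriers and times (\ref{tau}).

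Define $z(s)=(F-G_1)R(\sigma(s))$. The clock $\sigma$ starts at zero and runs at unit rate, except that it pauses for a time $\Delta^2\tau_j$ when $z$ reaches $j\Delta$. Let $s_j$ be the beginning of this pause. Pauses only increase the age of earlier displacements, and $K$ is nonincreasing. Equation (\ref{res}) therefore gives
\begin{equation}\label{load}
M_K[z]\le F-G_1=F-G-m .
\end{equation}

Each $B_j$ is at most the largest $b_n(G_0)$ among the cells meeting $I_j$, and a cell meets at most six boxes. Since $\theta\ge T$, property (b) yields
\[
\sum_je^{B_j/T}\le\Big(\sum_je^{B_j/\theta}\Big)^{\theta/T}\le Ct^{b\theta/T}.
\]
The total duration of the pauses is thus
\[
t_w\le Ct^{4\delta+2\delta/\alpha+b\theta/T},
\]
which is $o(t)$ for small $\delta$.

At time $s_j$ start a box particle $X_j$ from $\pi$ conditioned on $A_j=[(j-2)\Delta,(j-1)\Delta]$. For $x\le x'$ in $I_j$, property (b) gives
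\begin{equation}\label{slope}
V_G(x')-V_G(x)\le C\ln t-(G-G_0)(x'-x).
\end{equation}
Two facts follow, each up to a probability $e^{-c\Delta}$ uniform in $j$.

First, $X_j$ does not touch its left wall before time $t$. By (\ref{visit}) the probability that it does is at most $e(1+Tt)$ times the ratio of the weight of the leftmost unit interval to $\pi(A_j)$. By (\ref{slope}) this ratio is exponentially small in $\Delta$.

Second, $X_j\ge j\Delta$ from the end of the pause until time $t$. By (a), $\pi(A_j)\ge e^{-\Delta\ln t}$ for large $t$. At the end of the pause, the law of $(X_j,u_i)$ therefore differs from equilibrium by at most $\pi(A_j)^{-1/2}e^{-\Delta^2}$ in total variation. In equilibrium the weight of $\{X\le j\Delta+1\}$ is exponentially small in $\Delta$ by (\ref{slope}), and (\ref{visit}) applies.

We now show by induction on $j$ that
\[
x(s)\ge Y_j(s):=\min\{z(s),j\Delta\}-\Delta\qquad(s\le t).
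\]
For $j=0$ this is (\ref{back}). Assume it for $j$. The path $Y_j$ is constant from $s_j$ on and obeys the bound (\ref{load}). Also $X_j(s_j)\le Y_j(s_j)$. By (L) and the first fact, $x\ge X_j$ on $[s_j,t]$. By the second fact, $x\ge j\Delta\ge Y_{j+1}$ after the pause. Up to the end of the pause $Y_{j+1}=Y_j$. This completes the induction. The case $j=j_1$ is (\ref{low}), because $\sigma(s)\ge s-t_w$.

\subsection{Upper bound}

Let $G<F_c(\theta)$, and let $[p,q]$ be a trap of depth $\theta\ln L$ from (c), located at a distance of order $L$. Here $L$ will be a power of $t$, up to a factor $t^{o(1)}$. Use the trap as a box with a stationary particle. By (a) and (\ref{visit}),
\begin{equation}\label{hold}
{\rm Prob}\{X\mbox{ touches }q\mbox{ during a time }t\}\le t\,L^{-\theta/T+o(1)}.
\end{equation}

{\it One trap.} If $F<F_c(\theta)$, choose $G$ between these two forces. Take $L=t^b$ with $b>T/\theta$, and apply (U) with $Y=0$. Up to a probability $t^{-c}$,
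\begin{equation}\label{one}
x(s)\le2t^b\qquad(s\le t).
\end{equation}

{\it A sequence of traps.} Now let $\alpha<1$, $\theta>T/\alpha$, $G<F_c(\theta)$, $f>[F-G]_+$ and $\epsilon>0$. We claim that, up to a probability $t^{1-\alpha\theta/T+o(1)}$,
\begin{equation}\label{up}
x(s)\le fR(s+\epsilon t)+\epsilon R(t)\qquad(s\le t).
\end{equation}

Put $\zeta(s)=fR(s+\epsilon t)$ for $s\ge0$, and $\zeta=0$ before. We first show that nearly all of the memory force of $\zeta$ comes from the distant past. For $0<\kappa<\epsilon/2$ define
\[
K_1(u):=\min\{K(u),K(\kappa t)\}.
\]
Let $S=s+\epsilon t$ with $s\ge0$. The jump of $\zeta$ at time zero contributes at least as much as the free motion which it replaces. With (\ref{res}) and $r\le1/\gamma$ we get
\begin{eqnarray}
M_{K_1}[\zeta](s)&\ge&f\int_0^Sdu\,K_1(u)\,r(S-u)\nonumber\\
&\ge&f\Big[1-r(S)-\int_0^{\kappa t}du\,K(u)\,r(S-u)\Big]\nonumber\\
&\ge&f\Big[1-\frac{\gamma(\kappa t)}{\gamma(\epsilon t/2)}\Big]\ \longrightarrow\ f\big[1-(2\kappa/\epsilon)^{1-\alpha}\big].\label{past}
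\end{eqnarray}
This step requires $\alpha<1$.

Choose $m>0$ with $F-G+4m<f$, and then $\kappa$ with $f(2\kappa/\epsilon)^{1-\alpha}<m$. By (\ref{R}) and $K(u)\le\gamma(u)/u$, the product $K(\kappa t)R(t)$ stays bounded. We can therefore take $h=\epsilon'R(t)$, with a fixed $\epsilon'\le\epsilon/2$, such that $2hK(\kappa t)<m$.

Call stage $n$ the set of times in $[0,t]$ at which $(n-1)h\le\zeta<nh$. The indices $n$ that occur are bounded independently of $t$. By (c), each interval $[nh,(n+1)h]$ with such an index contains a trap $[p_n,q_n]$ of depth at least $\theta\ln h$. Put $z=q_n$ during stage $n$, and $z=0$ at negative times.

Suppose that $x\le z$ before stage $n$. Let $Y=z$ before this stage, and $Y=p_n$ from its beginning on. Then $Y$ is nondecreasing, and $0\le Y-\zeta\le2h$ until the end of the stage. During the stage, Eqs.~(\ref{M}) and (\ref{past}) give for large $t$
\[
M_K[Y]\ge M_{K_1}[Y]\ge M_{K_1}[\zeta]-2hK(\kappa t)\ge F-G+2m .
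\]
The spare margin $m$ covers the approximation by finitely many modes, since those kernels are nonincreasing and converge uniformly on $[\kappa t,t]$.

Start a stationary box particle in $[p_n,q_n]$ at the beginning of the stage. By (U) and (\ref{hold}), $x\le q_n$ throughout the stage, up to a probability $t^{1-\alpha\theta/T+o(1)}$. Induction over the stages gives $x\le z\le\zeta+2h$, which implies (\ref{up}).

\subsection{Long-time limit}

All failure probabilities are summable along $t=2^n$. Each bound therefore holds almost surely for all large $n$. We use it for $t/2\le s\le t$.

For part (i), suppose first that $F>F_c(T/\alpha)$. In (\ref{low}) take $\theta\in[T,T/\alpha)$, $b\in(\alpha,T/\theta)$ and $\delta<\alpha$. By concavity $R(s-t_w)/R(s)\to1$. Hence $\liminf x/R\ge F-G_1$. Since $F_c$ is continuous, $G_1$ can be taken arbitrarily close to $F_c(T/\alpha)$. For $F\le F_c(T/\alpha)$, Eq.~(\ref{back}) gives $\liminf x/R\ge0$.

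From (\ref{up}) and concavity, $\limsup x/R\le f(1+2\epsilon)+2\epsilon$. Let $\epsilon\to0$, $f\to[F-G]_+$, $G\to F_c(\theta)$ and $\theta\to T/\alpha$. The two bounds meet at $[F-F_c(T/\alpha)]_+$.

For the thermal average, use (\ref{up}) with $G=-1$, which is allowed for every $\theta$. Together with (\ref{back}) it shows that $|x(t)|\le CR(t)$ up to negligible probability. With (\ref{crude}), all moments of $x(t)/R(t)$ are bounded. So the mean converges as well, and Eq.~(\ref{main}) is proved.

For part (ii), apply (\ref{low}) with $\theta>\max\{T,T_c(F)\}$ and $b<\min\{\alpha,T/\theta\}$. As $\alpha\le1$, this gives the lower bound in (\ref{expo}). The exponent is at most $\alpha$, by part (i) if $\alpha<1$ and by (\ref{crude}) if $\alpha=1$.

It remains to bound it by $T/T_c(F)$. For $\theta<T_c(F)$ we have $F\le F_c(\theta)$. Equality would make $\Lambda(\beta)=F\beta$ on an interval, and by convexity down to $\beta=0$. This is excluded by $F>F_c(\infty)$. Hence (\ref{one}) applies for every $b>T/T_c(F)$. Negative values of $x$ are controlled by (\ref{back}) with $\delta$ arbitrarily small. This proves Eq.~(\ref{expo}).

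Finally, let $U$ be rough or discontinuous but otherwise satisfy (D1)--(D3). Define the dynamics with a smooth local average of $U$ over a cutoff length below $1$. Our estimates involve only (a)--(c), and no bound on $U'$. Averaging does not increase oscillations or barriers, apart from a shift by one cell. It changes trap depths by $o(\ln L)$. So the result holds with the function $F_c$ of the rough potential. The convergence in probability and in the mean is uniform in the cutoff.

\section{Limiting cases}
\label{s4}

\subsection{Weak and strong memory}

Since $F_c$ is nonincreasing, memory never raises the threshold. For $F_c(T/\alpha)<F<F_c(T)$ the mobility is positive, although Eq.~(\ref{old}) gives zero. This does not mean that the particle is faster. It means that the bath, and not the deepest trap, sets the growth exponent.

As $\alpha\to1$ the threshold returns to $F_c(T)$. For $\alpha=1$, Eq.~(\ref{expo}) shows that the exponent is the same for all Ohmic kernels, including $K=0$. It drops below one exactly when $T<T_c(F)$. As $\alpha\to0$ the threshold tends to $F_c(\infty)$.

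\subsection{Small driving forces}

Without memory the small-force mobility depends on the whole distribution of the potential, and can be exponentially small. For $\alpha<1$ only two values occur. The mobility vanishes on an interval of forces if $F_c(T/\alpha)>0$. Otherwise it equals one for all $F>0$. The second case is the driven counterpart of the numerical findings of Ref.~\cite{Goy18}.

\subsection{Large driving forces}

The expansion of Eq.~(\ref{old}) at large $F$ probes $g_T(y)$ at short distances. With long memory the correction $-F_c(T/\alpha)/F$ is exact above threshold, and depends only on large distances. In particular the mobility always vanishes linearly at a positive threshold.

\section{Examples}
\label{s5}

\subsection{Gaussian model}

Let $U$ be Gaussian, satisfying (D1) and (D3), with $\overline{[U(y)-U(0)]^2}/y\to D$. Then $F_c(\theta)=D/2\theta$, and
\begin{equation}
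\mu_T(F)=\left[1-\frac{\alpha D}{2TF}\right]_+,\qquad |x(t)|=t^{\min\{\alpha,\,2TF/D\}+o(1)}.
\end{equation}
Force correlations matter only through their integral $D$.

Reference \cite{Sch} considers the spectral stiffness $m_0+m_1|k|+m_2k^2$ with $m_2>0$. Sinai's model is $m_0=m_1=0$, with $D=1/m_2$. Its threshold $F_T=1/2m_2T$ becomes $\alpha F_T$. At $\alpha\to1$ the memoryless mobility $[1-F_T/F]_+$ is recovered. If $m_0>0$ or $m_1>0$, then $D=0$ and $\mu=1$.

\subsection{Poissonian model}

Let the potential rise by steps of energy $E$, at random positions of mean spacing $l_0$, and subtract the mean slope \cite{Sch}. Then
\[
\Lambda(\beta)=(e^{\beta E}-1-\beta E)/l_0 .
\]
The mobility vanishes for nonzero forces between the two thresholds
\begin{equation}
F^\pm=\pm\frac{T}{\alpha l_0}\left(e^{\pm\alpha E/T}-1\right)-\frac E{l_0}.
\end{equation}
Beyond them it equals $1-F^\pm/F$. For $T\ll\alpha E$ the upper threshold grows like $e^{\alpha E/T}$. Memory thus reduces its apparent activation energy from $E$ to $\alpha E$.

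\subsection{End of a polymer}

Attach the particle to a semi-infinite Rouse chain with unit monomer friction and spring constant $k_0$. The chain starts in equilibrium, and only the particle feels the force and the disorder. Eliminating the other monomers gives Eq.~(\ref{gle}) with
\[
K(t)=\frac{k_0}\pi\int_0^\pi d\varphi\,(1+\cos\varphi)\,e^{-2k_0t(1-\cos\varphi)}\sim\sqrt{k_0/\pi t}.
\]
Hence $\alpha=1/2$ and
\begin{equation}
\lim_{t\to\infty}x(t)/\sqrt t=\frac2{\sqrt{\pi k_0}}\,[F-F_c(2T)]_+ .
\end{equation}
In Sinai's potential the chain halves the threshold, whatever its stiffness.

\section{Conclusion}
\label{s6}

The mobility of a particle in one-dimensional disorder has been determined for baths with power-law memory. It is governed by the same generating function as without memory, evaluated at the temperature $T/\alpha$. Only the growth rate of this function survives. The amplitude of the kernel and its short-time form drop out.

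The result complements the picture obtained from periodic and stationary potentials \cite{Goy18,Goy09}. Long memory overcomes barriers that grow more slowly than the logarithm of the distance travelled. Barriers that grow logarithmically, as in a tilted random-force potential, leave a finite dry friction and a localization transition.

Two questions remain open here. The value of the mobility for an Ohmic bath with memory requires control of traps of all depths, not only the deepest. Inertia destroys the no-passing rule and calls for a different method.

\end{document}
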